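\documentclass[10pt]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks=true,linktocpage=true]{hyperref}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\msc}{\mu_{\mathrm{sc}}}
\newcommand{\mcal}[1]{\mathcal{#1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[The infinitesimal density of states]{The infinitesimal density of states of random band matrices}
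\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Au showed that the moments of the $\frac1N$ correction to the semicircle law for a periodically banded GUE matrix have a transition at band width $\sqrt N$. We show that this transition holds pointwise. In fact, for all band widths $b\le N^{1-\varepsilon}$, the density of states in the bulk has an asymptotic expansion to all orders in $(2b+1)^{-2}$, uniformly in $N$ and with all derivatives. We compute the first correction. It has an analytic density in the bulk and a dipole at each edge, so the critical infinitesimal distribution is not a signed measure. We extend the pointwise result to arbitrary finite-rank perturbations, and we find a second transition, at band width $N^{1/4}$, for the outlier created by the all-ones matrix.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}

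The semicircle law records the proportion of eigenvalues in a set, so it cannot see a bounded number of them. To see these, one subtracts $N$ times the limit law from the expected eigenvalue counting measure. The limit of the difference is the \emph{infinitesimal distribution} of the ensemble \cite{BS12}. It vanishes for the GUE, and it is an explicit signed measure for the GOE \cite{Joh98} and for general Wigner matrices \cite{EM16}. Shlyakhtenko showed that a finite-rank perturbation adds a second signed measure, whose atoms are the outliers \cite{Shl18}.

For band matrices, Au found that the infinitesimal distribution has a sharp transition at band width $\sqrt N$ \cite{Au21}. That theorem concerns moments. Since the measures involved are signed, it says nothing about other test functions: for example, it does not give the expected number of eigenvalues in an interval. The strongest form of the result would be convergence of the densities.

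This leads to an older problem, the behavior of the averaged density of states of a matrix with large band width $W$. For the special variance profile $(-W^2\Delta+1)^{-1}$, supersymmetric methods show that this density is close to the semicircle density in dimensions three \cite{DPS02}, two \cite{DL17}, and one \cite{SS16,DLS21}. In dimension one, the best bound on the error is $O(W^{-2})$, due to Disertori, Lohmann, and Sodin \cite{DLS21}. For a flat band with random signs, Sodin obtained asymptotics on scales down to $W^{-0.99}$, and recorded the belief that the density of states itself admits an asymptotic series \cite{Sod11}. Recently, Fan and Zou used the local laws of \cite{YY25,ER25} to prove equicontinuity and convergence to the semicircle density for a real Gaussian block model \cite{FZ26}.

To resolve the infinitesimal distribution pointwise, we need the coefficient of $W^{-2}$ for the flat band. To our knowledge, it has not been identified pointwise for any of these models. We obtain it, together with the entire series.

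\subsection{Background}

We index matrices by $\Z_N=\Z/N\Z$ and write $|x|$ for the distance from $x\in\Z_N$ to $0$. We normalize the variance to be one.

\begin{defn}[Random band matrix]
Let $N\ge3$ and $1\le b\le N/2$ be integers, and set
\[
\xi=\min(2b+1,N),\qquad S_{xy}=\xi^{-1}\one\{|x-y|\le b\}.
\]
The \emph{periodically banded GUE matrix} $\Xi$ is the centered Gaussian Hermitian matrix with $\E[\Xi_{xy}\Xi_{uv}]=S_{xy}\delta_{xv}\delta_{yu}$. Its mean spectral distribution is
\[
\mu_{N,b}(f)=\frac1N\E[\Tr f(\Xi)]=\E[f(\Xi)_{00}].
\]
\end{defn}

The law of $\Xi$ is invariant under translations of $\Z_N$, under transposition, and under conjugation by diagonal unitary matrices. We call the last property \emph{gauge invariance}. Since $\Tr\Xi$ is a Gaussian independent of the traceless part of $\Xi$, the measure $\mu_{N,b}$ has a smooth density $\rho_{N,b}$, the \emph{density of states}.

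We write $\msc$ for the semicircle law on $[-2,2]$, $\rho_{\mathrm{sc}}$ for its density, and
\[
m=m(z)=\int\frac{\msc(dx)}{z-x},\qquad m+\frac1m=z,\qquad m'=-\frac{m^2}{1-m^2}.
\]
If $b\to\infty$, then $\mu_{N,b}\to\msc$ weakly \cite{BMP91}. Au's theorem describes the next order.

\begin{thm}[\cite{Au21}]\label{thm:au}
Suppose that $b_N\to\infty$ and $b_N/\sqrt N\to c\in[0,\infty]$. For $\ell\ge2$, the sequence $N(\mu_{N,b_N}-\msc)(x^{2\ell})$ tends to $\infty$ if $c=0$, to $0$ if $c=\infty$, and to a number $m_{2\ell}(c)\in(0,\infty)$ otherwise.
\end{thm}

Au left open whether the $m_{2\ell}(c)$ are the moments of a signed measure on $[-2,2]$, and hence also the description of the perturbed model at the critical rate. The paper predicts that $m_{2\ell}(c)^{1/2\ell}\to2$. It also reports simulations suggesting that the outlier of $\Xi+\frac\theta NJ_N$, where $J_N$ is the all-ones matrix, keeps its GUE fluctuations below the rate $\sqrt N$.

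The law of large numbers for the outliers has since been settled \cite{Au23,BCSvH24,GLZ24,GHLZ26}. Their fluctuations are known for perturbations supported on finitely many coordinates \cite{GLZ24}, a class that excludes $J_N$.

\subsection{Statement of results}

We begin with an expansion for smooth test functions that holds for every band width. For the GUE, such an expansion appears in \cite{HT12}. We write $\|f\|_{C^r}=\max_{j\le r}\sup_\R|f^{(j)}|$, and $C_b^\infty$ for the functions with all of these norms finite.

\begin{thm}\label{thm:smooth}
There are distributions $\nu_0=\msc,\nu_1,\nu_2,\ldots$ supported in $[-2,2]$ with the following property. For all integers $p,D\ge1$ there are $C$ and $r$ such that, for all $N$, $b$, and $f\in C_b^\infty$,
\[
\bigg|\mu_{N,b}(f)-\sum_{k=0}^{p-1}\frac{\nu_k(f)}{\xi^{2k}}\bigg|\le C\|f\|_{C^r}\bigg(\frac1{\xi^{2p}}+\frac1{\xi^2}\Big(\frac\xi N\Big)^D\bigg).
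\]
The same holds for a polynomial $f$, with $C\|f\|_{C^r}$ replaced by a constant depending on $f$, $p$, and $D$.
\end{thm}

Our main result is that no smoothing is needed in the bulk.

\begin{thm}\label{thm:density}
Each $\nu_k$ has a smooth density $\rho_k$ on $(-2,2)$. For every $\varepsilon\in(0,1)$, compact interval $I\subset(-2,2)$, and integers $p\ge1$ and $j\ge0$, there is a constant $C$ such that
\[
\sup_{x\in I}\bigg|\frac{d^j}{dx^j}\bigg(\rho_{N,b}(x)-\sum_{k=0}^{p-1}\frac{\rho_k(x)}{\xi^{2k}}\bigg)\bigg|\le\frac{C}{\xi^{2p}}
\qquad\text{whenever }\xi\le N^{1-\varepsilon}.
\]
\end{thm}

There is no lower bound on $b$ in terms of $N$. In particular, the estimate passes to the limit $N\to\infty$ with $b$ fixed. This proves the Gaussian Hermitian version, in the bulk, of the series anticipated in \cite{Sod11}.

We next identify $\nu_1$. Let $\beta_n$ be the $n$-fold convolution of $\beta_1=\one_{[-1/2,1/2]}$. For $|w|<1$, set
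\begin{equation}\label{eq:Phi}
\Gamma_w=\sum_{n\ge1}w^n\beta_n,\qquad
\Phi(w)=\frac13\int_\R\Gamma_w(x)^3\,dx+\frac12\Gamma_w(0)^2=\frac{w^2}2+\frac{4w^3}3+2w^4+\cdots.
\end{equation}

\begin{thm}\label{thm:nu1}
The function $\Phi$ extends analytically to $\Omega=\C\setminus((-\infty,-2]\cup[1,\infty))$. The function
\[
\zeta(x)=-\frac1{2\pi}\Im\Phi\big(m(x+i0)^2\big)
\]
is real analytic, nonconstant, and integrable on $(-2,2)$, and
\begin{equation}\label{eq:nu1}
\nu_1(f)=\frac{f'(2)-f'(-2)}{12}+\int_{-2}^2f'(x)\zeta(x)\,dx.
\end{equation}
In particular, $\rho_1=-\zeta'$, and
\[
m_{2\ell}(c)=\frac{\nu_1(x^{2\ell})}{4c^2}\sim\frac{\ell\,4^\ell}{24c^2}\qquad\text{as }\ell\to\infty.
\]
No signed measure with compact support, or even with a finite exponential moment, has the same moments as $\nu_1$.
\end{thm}

So Au's prediction for the growth rate is correct, but the signed measure does not exist. The obstruction is confined to the two edges, as the following strengthening of Theorem \ref{thm:au} shows. We set $\frac1{4c^2}=0$ for $c=\infty$.

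\begin{cor}\label{cor:transition}
Suppose that $b_N\to\infty$ and $b_N/\sqrt N\to c\in[0,\infty]$.
\begin{enumerate}[label=(\roman*)]
\item If $c>0$, then $N(\mu_{N,b_N}-\msc)(f)\to\frac1{4c^2}\nu_1(f)$ for all $f\in C_b^\infty$.
\item If $c>0$ and $b_N\le N^{1-\varepsilon}$, then $N(\rho_{N,b_N}-\rho_{\mathrm{sc}})\to-\frac1{4c^2}\zeta'$ locally uniformly on $(-2,2)$, with all derivatives. The convergence in (i) then holds in total variation on compact subsets of $\R\setminus\{\pm2\}$.
\item If $c=0$, then $N|\rho_{N,b_N}(x)-\rho_{\mathrm{sc}}(x)|\to\infty$ for all $x\in(-2,2)$ outside a discrete set.
\end{enumerate}
\end{cor}

This follows from the three theorems with $p=2$, together with the tail bound \eqref{eq:tail} below.

We turn to finite-rank perturbations. For $\theta\in\R$, let $\nu^{(\theta)}$ be the signed measure with Cauchy transform $\frac{d}{dz}\log(1-\theta m(z))$, which is the one found in \cite{Shl18}. It has density
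\[
\frac{\theta(x-2\theta)}{2\pi(1+\theta^2-\theta x)\sqrt{4-x^2}}
\]
on $(-2,2)$. It also has an atom at $\theta+\frac1\theta$, of mass $1$ if $|\theta|>1$ and of mass $\frac12$ if $|\theta|=1$.

\begin{thm}\label{thm:rank}
Fix $N_0$, and let $P_N=\sum_{j=1}^{N_0}\theta_j^{(N)}u_ju_j^*$, where the $u_j\in\C^N$ are arbitrary deterministic orthonormal vectors and $\theta_j^{(N)}\to\theta_j$ in $\R$. If $b_N/\sqrt N\to c\in(0,\infty]$, then
\[
\E[\Tr f(\Xi+P_N)]-N\msc(f)\to\frac{\nu_1(f)}{4c^2}+\sum_{j=1}^{N_0}\nu^{(\theta_j)}(f),\qquad\forall f\in C_b^\infty.
\]
If also $b_N\le N^{1-\varepsilon}$, then the corresponding densities converge locally uniformly on $(-2,2)$, with all derivatives.
\end{thm}

Finally, $\nu_1$ determines the exact range in which the fluctuations seen in Au's simulations persist. We write $\lambda_1$ for the largest eigenvalue.

\begin{thm}\label{thm:outlier}
Let $\theta>1$ and
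\[
F_N=\sqrt{\frac{N}{1-\theta^{-2}}}\,\Big[\lambda_1\Big(\Xi+\frac\theta NJ_N\Big)-\theta-\frac1\theta\Big].
\]
Suppose that $b_N\to\infty$ and $b_N/N^{1/4}\to c\in[0,\infty]$. If $c>0$, then
\[
F_N\overset{d}{\to}\mcal N\bigg(\frac{\Phi'(\theta^{-2})}{4c^2\sqrt{\theta^2-1}},\,1\bigg).
\]
If $c=0$, then $F_N\to+\infty$ in probability. Since $\Phi'(\theta^{-2})>0$, the limit is standard normal if and only if $b_N\gg N^{1/4}$.
\end{thm}

\begin{rem}
The density statements use the local law of Erd\H{o}s and Riabov \cite{ER25}, stated as Theorem \ref{thm:local} below. The other statements do not. Some upper bound on $b$ is necessary in Theorem \ref{thm:density}, since the GUE density has an oscillating correction of order $\frac1N$ \cite{GFF05}. We do not locate the exact threshold between $N^{1-\varepsilon}$ and $N$, and we do not optimize $r$ in Theorem \ref{thm:smooth}.
\end{rem}

\section{The infinitesimal distribution of a random band matrix}\label{sec:smooth}

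Section \ref{sec:genus} shows that each term of the band genus expansion is a polynomial in $\xi^{-2}$. Section \ref{sec:test} deduces Theorem \ref{thm:smooth}, and Section \ref{sec:one} sums the terms of genus one.

\subsection{Polynomiality in the genus expansion}\label{sec:genus}

We start from the expansion in \cite[\S3.1]{Au21}. Let $n=2\ell$ and $\gamma=(1,2,\ldots,n)$. For a pairing $\pi$ of $[n]$, let $\mcal G_\pi=(V,E)$ be the multigraph whose vertices are the cycles of $\gamma\pi$ and which has, for each block $\{j,k\}$, an edge joining the cycles of $j$ and $k$. The degree of a vertex is the length of the cycle. The graph is connected, with $\ell$ edges and $\ell+1-2g$ vertices. The genus $g=g(\pi)$ vanishes if and only if $\pi$ is non-crossing.

Odd moments of $\mu_{N,b}$ vanish, and Wick's formula gives
\[
\mu_{N,b}(x^n)=\sum_\pi W(\pi),\qquad W(\pi)=\sum_{\substack{\phi:V\to\Z_N\\ \phi(v_0)=0}}\ \prod_{\{v,v'\}\in E}S_{\phi(v)\phi(v')},
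\]
where the choice of $v_0\in V$ is immaterial. Bounding $S$ by $\xi^{-1}$ on the $2g$ edges outside a spanning tree, we get
\begin{equation}\label{eq:W}
0\le W(\pi)\le\xi^{-2g(\pi)}.
\end{equation}

Thus $\mu_{N,b}(x^{2\ell})$ is at most the corresponding moment $\Cat(\ell)B_\ell$ of the $\xi\times\xi$ GUE. The Harer--Zagier recursion $B_{k+1}=B_k+\frac{k(k+1)}{4\xi^2}B_{k-1}$, with $B_0=B_1=1$ \cite{HZ86}, gives $B_\ell\le\exp(\ell^3/12\xi^2)$. For $\ell_0=\lceil\xi^{2/3}\rceil$ and $\delta>0$, it follows that
\begin{equation}\label{eq:tail}
\mu_{N,b}(x^{2\ell_0})\le2\cdot4^{\ell_0},\qquad\mu_{N,b}(\{|x|>2+\delta\})\le2(1+\delta/2)^{-2\ell_0}.
\end{equation}

As in \cite{FS10,Sod10}, we remove backtracking by passing to the Chebyshev polynomials
\[
U_n(x)=\sum_k(-1)^k\binom{n-k}kx^{n-2k},\qquad U_n(2\cos\vartheta)=\frac{\sin(n+1)\vartheta}{\sin\vartheta}.
\]
Call a pairing of $[n]$ \emph{reduced} if it has no block $\{j,j+1\}$ with $1\le j<n$.

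\begin{lemma}\label{lem:reduced}
For $n\ge1$, we have $\mu_{N,b}(U_n)=\sum_{\pi\text{ reduced}}W(\pi)$. Every reduced pairing has genus at least one, and at most $n^{24g}$ of them have genus $g$.
\end{lemma}

\begin{proof}
A block $\{j,j+1\}$ is a leaf of $\mcal G_\pi$. Since the rows of $S$ sum to one, deleting it does not change $W$. There are $\binom{n-k}k$ ways to choose $k$ disjoint blocks of this form, so the formula follows by inclusion-exclusion. Every non-crossing pairing has such a block.

Let $\pi$ be reduced of genus $g$, and let $B\subset[n]$ be the set of elements that do not lie in a $2$-cycle of $\gamma\pi$. The only possible fixed point of $\gamma\pi$ is $1$, and
\begin{equation}\label{eq:degrees}
\sum_{v\in V}(\deg v-2)=4g-2.
\end{equation}
Hence $1\le\#(B)\le3(4g-1)+1$. For $j\notin B$, we have $\pi(j)=\pi(j-1)-1$ modulo $n$. So $\pi$ is determined by the list of fewer than $12g$ pairs $(j,\pi(j))$ with $j\in B$.
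\end{proof}

Consider the polytope
\[
Q_\pi=\{t\in\R^V:t_{v_0}=0,\ |t_v-t_{v'}|\le\tfrac12\text{ for all }\{v,v'\}\in E\},
\]
which has dimension $d=\ell-2g$. Its volume governs the limit in \cite{Au21}. The next lemma gives the exact dependence on $\xi$. The symmetry in its proof is that of reflexive polytopes \cite{Hib92}, and the use of Markov's inequality is taken from the polynomial method of \cite{CGTvH24}.

\begin{lemma}\label{lem:ehrhart}
For each pairing $\pi$ of $[n]$, there is a polynomial $R_\pi$ such that
\[
W(\pi)=\xi^{-2g(\pi)}R_\pi(\xi^{-2})\qquad\text{whenever }N>nb.
\]
Moreover, $R_\pi(0)=\vol(Q_\pi)$, and $|R_\pi^{(j)}|\le2(3n^6)^j$ on $[0,(2n^2+1)^{-2}]$ for all $j\ge0$.
\end{lemma}

\begin{proof}
If $N>nb$, then $\xi=2b+1$, and no cycle of $\mcal G_\pi$ can wind around $\Z_N$. The contributing labelings therefore lift uniquely to $\Z$. Thus $W(\pi)=\xi^{-\ell}L(b)$, where $L(b)$ counts the lattice points in $bQ$ and $Q=2Q_\pi$.

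At a vertex of $Q$, the tight constraints contain a spanning tree of $\mcal G_\pi$, so $Q$ has integer vertices. By Ehrhart's theorem and Ehrhart--Macdonald reciprocity \cite{BR15}, $L$ is a polynomial of degree $d$ with leading coefficient $\vol(Q)$, and $(-1)^dL(-b-1)$ counts the interior lattice points of $(b+1)Q$. For integers, $|t_v-t_{v'}|<b+1$ is equivalent to $|t_v-t_{v'}|\le b$. Hence
\[
L(-b-1)=(-1)^dL(b).
\]
The substitution $b\mapsto-b-1$ is $\xi\mapsto-\xi$. So $\xi^{-d}L(b)=R_\pi(\xi^{-2})$ for a polynomial $R_\pi$ of degree at most $\ell$, with $R_\pi(0)=2^{-d}\vol(Q)=\vol(Q_\pi)$.

Let $\xi_0=8\ell^2+1=2n^2+1$, and let $\|\cdot\|$ be the supremum norm on $[0,\xi_0^{-2}]$. By \eqref{eq:W}, $|R_\pi|\le1$ at the points $\xi^{-2}$ with $\xi\ge\xi_0$ odd. Every point of the interval is within $2\xi_0^{-3}$ of one of them. Markov's inequality gives $\|R_\pi'\|\le2\ell^2\xi_0^2\|R_\pi\|$, so
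\[
\|R_\pi\|\le1+\frac{4\ell^2}{\xi_0}\|R_\pi\|\le1+\frac12\|R_\pi\|.
\]
Thus $\|R_\pi\|\le2$. Since $2\ell^2\xi_0^2\le3n^6$, iterating Markov's inequality completes the proof.
\end{proof}

\subsection{Smooth test functions}\label{sec:test}

For $k\ge1$, set $\nu_k(U_0)=0$ and
\[
\nu_k(U_n)=\sum_{\substack{\pi\text{ reduced}\\ g(\pi)\le k}}\frac{R_\pi^{(k-g(\pi))}(0)}{(k-g(\pi))!},\qquad n\ge1.
\]
The two lemmas give $|\nu_k(U_n)|\le C_kn^{24k}$. For smooth $f$, the coefficients $a_n(f)=\msc(fU_n)$ are the sine coefficients of $f(2\cos\vartheta)\sin\vartheta$. Hence
\begin{equation}\label{eq:coeff}
|a_n(f)|\le C_sn^{-s}\|f\|_{C^s([-2,2])},\qquad n\ge1.
\end{equation}
So $\nu_k(f)=\sum_na_n(f)\nu_k(U_n)$ defines a distribution supported in $[-2,2]$.

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Let $\mcal E=\xi^{-2p}+\xi^{-2}(\xi/N)^D$ and $q=\lfloor\xi^{1/13}\rfloor$. We claim that
\begin{equation}\label{eq:Un}
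\bigg|\mu_{N,b}(U_n)-\sum_{k<p}\xi^{-2k}\nu_k(U_n)\bigg|\le Cn^{24p+D}\mcal E,\qquad1\le n\le q.
\end{equation}
We may assume that $n\ge4$, since otherwise there are no reduced pairings. Then $\xi\ge2n^2+1$.

Since $n^{24}\xi^{-2}\le3^{-2/13}<1$, Lemma \ref{lem:reduced} and \eqref{eq:W} show that the reduced pairings of genus at least $p$ contribute $O(n^{24p}\xi^{-2p})$. If $N>nb$, then for each pairing of genus $g<p$ we apply Taylor's theorem to $R_\pi$, with remainder of order $p-g$. By Lemma \ref{lem:ehrhart}, the total error is again $O(n^{24p}\xi^{-2p})$. If $N\le nb$, then every term on the left of \eqref{eq:Un} is $O(n^{24p}\xi^{-2})$, while $1\le(n\xi/N)^D$. This proves \eqref{eq:Un}, and with it the assertion for polynomials.

Now let $f\in C_b^\infty$ and $s=24p+D+2$. Let $h$ be the Chebyshev series of $f$ on $[-5,5]$, truncated at degree $q$. The $n$th coefficient of this series is $O(n^{-r}\|f\|_{C^r})$, and the $n$th Chebyshev polynomial has $C^s$ norm $O(n^{2s})$. So, for $r$ large enough,
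\[
\|f-h\|_{C^s([-5,5])}\le C\xi^{-2p}\|f\|_{C^r}.
\]
For $|x|\ge5$, we have $|h(x)|\le(2|x|/5)^q\sup_{[-5,5]}|h|$. Since $q\le2\ell_0$, the bound \eqref{eq:tail} gives
\[
\int_{|x|>5}|f-h|\,d\mu_{N,b}\le C(4/5)^{2\ell_0}\|f\|_{C^r}.
\]
Therefore $\mu_{N,b}(f-h)$ and the $\nu_k(f-h)$ with $k<p$ are all $O(\xi^{-2p}\|f\|_{C^r})$. It remains to write $h=\sum_{n\le q}a_n(h)U_n$ and to sum \eqref{eq:Un} against \eqref{eq:coeff}.
\end{proof}

\subsection{The term of genus one}\label{sec:one}

\begin{proof}[Proof of Theorem \ref{thm:nu1}]
We first compute the Cauchy transform of $\nu_1$. Let $V_1=U_1$ and $V_n=U_n-U_{n-2}$ for $n\ge2$, so that $V_n(2\cos\vartheta)=2\cos n\vartheta$. For $n\ge4$, deleting the block $\{1,n\}$ is a bijection from the reduced pairings of $[n]$ that contain it onto the reduced pairings of $[n-2]$. It preserves the genus and the weight. So $\nu_1(V_{2\ell})$ is the sum of $\vol(Q_\pi)$ over the pairings of genus one whose graph has no leaves.

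By \eqref{eq:degrees}, apart from vertices of degree two, such a graph has either one vertex of degree four or two vertices of degree three. Suppressing the vertices of degree two leaves the pairing $\{1,3\}\{2,4\}$ in the first case and $\{1,4\}\{2,5\}\{3,6\}$ in the second.

In the first case, $\mcal G_\pi$ consists of two cycles of lengths $n_1,n_2$ through a common vertex, and $\vol(Q_\pi)=\beta_{n_1}(0)\beta_{n_2}(0)$. In the second, it consists of three paths of lengths $n_1,n_2,n_3$ between two vertices, and $\vol(Q_\pi)=\int\beta_{n_1}\beta_{n_2}\beta_{n_3}$. The set $B$ from the proof of Lemma \ref{lem:reduced} has four or six elements, respectively. Choosing $\pi$ together with an element of $B$ is the same as choosing one of the $2\ell$ starting points together with the ordered positive lengths $n_i$. Hence
\[
\nu_1(V_{2\ell})=\frac{2\ell}4\sum_{n_1+n_2=\ell}\beta_{n_1}(0)\beta_{n_2}(0)+\frac{2\ell}6\sum_{n_1+n_2+n_3=\ell}\int\beta_{n_1}\beta_{n_2}\beta_{n_3},
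\]
which is the coefficient of $w^\ell$ in $w\Phi'(w)$. Using the identity
\[
\frac1{z-x}=\frac m{1-m^2}\Big(1+\sum_{n\ge1}m^nV_n(x)\Big),
\]
we obtain, for $z\notin[-2,2]$,
\begin{equation}\label{eq:G1}
\nu_1\Big(\frac1{z-\cdot}\Big)=\frac{m^3\Phi'(m^2)}{1-m^2}=-\frac12\frac d{dz}\Phi(m^2).
\end{equation}

Next, we continue $\Phi$. The Fourier transform $s(k)=\frac{\sin(k/2)}{k/2}$ of $\beta_1$ takes values in $[-\frac12,1]$, and
\begin{equation}\label{eq:Gamma}
\Gamma_w(x)=w\beta_1(x)+\frac1{2\pi}\int_\R\frac{w^2s(k)^2}{1-ws(k)}e^{ikx}\,dk.
\end{equation}
The second term is analytic in $w\in\Omega$, with values in the bounded continuous functions in $L^2$. So $\Phi$ is analytic on $\Omega$. For $x\in(-2,2)$, the point $m(x+i0)^2$ lies on the unit circle and differs from $1$. Hence $\zeta$ is real analytic.

We now examine the singularity at $w=1$. Let $|w|\le1$, with $\lambda=\frac1w-1$ small and nonzero. Since $|1+\lambda|\ge1$, we have $\Re\lambda\ge-|\lambda|/2$, and so $|\lambda+y|\ge(|\lambda|+y)/2$ for all $y\ge0$. Consider
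\[
E_\lambda(x)=\frac{12}{\sqrt{24\lambda}}e^{-\sqrt{24\lambda}\,|x|}.
\]
The difference of Fourier transforms is
\[
\widehat\Gamma_w(k)-\widehat E_\lambda(k)=\frac{s(k)}{\lambda+1-s(k)}-\frac1{\lambda+k^2/24}.
\]
Since $s(k)=1-k^2/24+O(k^4)$, this is $O(1)$ for $|k|\le1$. It is $O(1/|k|)$ for $|k|\ge1$. By the Hausdorff--Young inequality, $\|\Gamma_w-E_\lambda\|_{L^3}=O(1)$.

Direct calculation gives $\int E_\lambda^3=2\lambda^{-2}$ and $\|E_\lambda\|_{L^3}=O(|\lambda|^{-2/3})$, while \eqref{eq:Gamma} gives $\Gamma_w(0)=O(|\lambda|^{-1/2})$. Therefore
\[
\Phi(w)=\frac2{3\lambda^2}+O(|\lambda|^{-4/3}).
\]
For $w=m^2$, we have $\lambda^2=(z^2-4)/m^2$. So the function
\[
\Psi(z)=\frac12\Phi(m^2)-\frac1{3(z^2-4)}
\]
is $O(|z^2-4|^{-2/3})$ near $\pm2$. It is analytic off $[-2,2]$, vanishes at infinity, and extends continuously to $(-2,2)$ from either side. Shrinking a contour onto $[-2,2]$ shows that $\zeta$ is integrable and that $\Psi(z)=\int\frac{\zeta(x)}{z-x}\,dx$.

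Since $\frac1{3(z^2-4)}=\frac1{12}(\frac1{z-2}-\frac1{z+2})$, formula \eqref{eq:G1} proves \eqref{eq:nu1} for $f=(z-\cdot)^{-1}$. A compactly supported distribution is determined by its Cauchy transform, so \eqref{eq:nu1} holds in general.

Taking $f=x^2$, for which $\nu_1(f)=0$, gives $\int x\zeta(x)\,dx=-\frac13$. So $\zeta$ is not constant. Taking $f=x^{2\ell}$ and using dominated convergence gives $\nu_1(x^{2\ell})=(\frac16+o(1))\ell4^\ell$. The formula for $m_{2\ell}(c)$ follows from Theorem \ref{thm:smooth}.

Finally, suppose that a signed measure with a finite exponential moment has the moments of $\nu_1$. The two Fourier transforms are analytic in a strip, so they agree. The measure is then supported in $[-2,2]$, and its moments of order $2\ell$ are $O(4^\ell)$, a contradiction.
\end{proof}

\section{The density of states}\label{sec:density}

Fix $\varepsilon,\kappa\in(0,1)$ and a smooth function $\chi$ with compact support in $(-2+\kappa,2-\kappa)$, with $0\le\chi\le1$. Throughout this section, $\xi\le N^{1-\varepsilon}$. Constants may depend on $\varepsilon$, $\kappa$, $\chi$, and the exponents involved, but not on $N$, $b$, or $t$. The main step is the following uniform regularity estimate.

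\begin{prop}\label{prop:fourier}
For every $D$, we have $|\mu_{N,b}(\chi e^{itx})|\le C(1+|t|)^{-D}$ for all $t\in\R$.
\end{prop}

We treat frequencies up to a threshold $T$ using the resolvent at height $\eta$, and higher frequencies using the randomness of the diagonal. With $N_1=\lfloor\xi^{19/10}\rfloor$, we choose
\[
(\eta,T)=\begin{cases}(N^{-1+\varepsilon/8},\,N^{1-\varepsilon/4})&\text{if }N\le N_1;\\(\xi^{-8/5},\,\xi^{31/20})&\text{if }N>N_1.\end{cases}
\]
For a small constant $c_0=c_0(\varepsilon)>0$, we have in both cases
\begin{equation}\label{eq:scales}
1\le T\le\eta^{-1}\le\xi^2,\qquad\eta T\le\xi^{-c_0}.
\end{equation}
For $|t|\le\xi^{10}$, the proposition is trivial unless $\xi$ is large. So we assume that $\xi$ is large, except in the last case of its proof.

\subsection{The local law}

Let $G=G(z)=(z-\Xi)^{-1}$ and $X=G-m$. We use the single-resolvent case of the local law of Erd\H{o}s and Riabov, specialized to the flat profile. This profile is translation invariant with compact support, so the polynomial decay may be taken of any order. The law was first proved for a block profile by Yau and Yin \cite{YY25}; see also \cite{FYY25}.

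\begin{thm}[\cite{ER25}]\label{thm:local}
Fix $\delta,\kappa,D>0$. Suppose that $\xi\ge N^{1/2+\delta}$, $|\Re z|\le2-\kappa$, and $N^{-1+\delta}\le\Im z\le1$. Let $L=\min(\xi/\sqrt{\Im z},N)$. For $N\ge N(\delta,\kappa,D)$, with probability at least $1-N^{-D}$,
\[
|X_{xy}|^2\le\frac{N^\delta}{L\Im z}\Big(1+\frac{|x-y|}L\Big)^{-D},\qquad\forall x,y\in\Z_N.
\]
\end{thm}

Let $\mcal D=\{x+i\eta:|x|<2-\kappa\}$. We transfer the local law to narrower bands by comparison with a smaller matrix, an idea also used in \cite{FZ26}.

\begin{lemma}\label{lem:local}
For $c_0$ small enough, every $K$ and $D$, and all $z\in\mcal D$, we have $\E|X_{xy}|^K\le C\xi^{-c_0K}$. If $N>N_1$, then also
\begin{equation}\label{eq:decay}
\E\sum_{y:\,|y-x|>N_1}\big(|G(z)_{yx}|^2+|G(\bar z)_{yx}|^2\big)\le C\xi^{-D}.
\end{equation}
\end{lemma}

\begin{proof}
Since $\|G\|\le\xi^2$, we may discard events whose probability is smaller than every power of $\xi$. If $N\le N_1$, then Theorem \ref{thm:local} applies directly, with $L\eta\ge\min(\xi^{1/20},N^{\varepsilon/8})$.

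Suppose that $N>N_1$. By symmetry, it suffices to consider the column $G(z)\delta_0$. Let $\Xi'$ be the band matrix of dimension $N_1$ with the same $b$, coupled so that $\Xi$ and $\Xi'$ agree on the indices $|y|\le N_1/4$. Theorem \ref{thm:local} applies to $\Xi'$, with $L=\xi^{9/5}$ and $L\eta=\xi^{1/5}$.

Let $v=(z-\Xi')^{-1}\delta_0$, and let $v^\circ$ be its restriction to $|y|\le N_1/8$. Outside a negligible event, we have $\|v-v^\circ\|\le\xi^{-D}$ and, by \eqref{eq:tail}, $\|\Xi'\|\le3$. Since $b\le N_1/8$,
\[
(z-\Xi)v^\circ=(z-\Xi')v^\circ=\delta_0-(z-\Xi')(v-v^\circ).
\]
Hence $\|G\delta_0-v^\circ\|\le6\xi^{2-D}$. As $D$ is arbitrary, both claims follow from the bounds on $v$.
\end{proof}

\subsection{Low frequencies}

We show that expectations of products of entries of $X$ agree on $\mcal D$, up to any power of $\xi^{-1}$, with functions that are analytic and bounded on the fixed rectangle
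\[
\mcal U=\{z:|\Re z|<2-\kappa,\ |\Im z|<\tfrac12\}.
\]
We continue $m$ from the upper half-plane to a neighborhood of $\overline{\mcal U}$. On $\overline{\mcal U}$, the relation $m+\frac1m=z$ shows that $m$ is not real and that $m^2\in\Omega$.

\begin{lemma}\label{lem:theta}
The matrix $\Theta=(1-m^2S)^{-1}$ is analytic on $\mcal U$, and $\sum_y\sup_{\mcal U}|\Theta_{xy}|\le C$.
\end{lemma}

\begin{proof}
The eigenvalues of $S$ have the form $\frac{\sin(\xi k/2)}{\xi\sin(k/2)}$ with $|k|\le\pi$. Such a number is negative only if $|k|>2\pi/\xi$, in which case $\xi|\sin(k/2)|>2$. So the spectrum lies in $[-\frac12,1]$.

On this interval, expand $(1-m^2s)^{-1}=\sum_nc_n(z)p_n(s)$ in Chebyshev polynomials $p_n$ with $|p_n|\le1$. Since $m^2$ stays in a compact subset of $\Omega$, the numbers $\sup_{\mcal U}|c_n|$ decay exponentially. A row of $p_n(S)S$ has $\ell^2$ norm at most $\xi^{-1/2}$ and at most $(n+1)\xi$ nonzero entries. Its $\ell^1$ norm is therefore at most $\sqrt{n+1}$. The claim now follows from $\Theta=1+m^2\sum_nc_np_n(S)S$.
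\end{proof}

Given $D$, define a seminorm on bounded functions $\varphi:\mcal D\to\C$ by
\[
\|\varphi\|_*=\inf_\psi\Big(\sup_{\mcal U}|\psi|+\xi^D\sup_{\mcal D}|\varphi-\psi|\Big),
\]
where $\psi$ ranges over the bounded analytic functions on $\mcal U$. For any such $\psi$, we have $\|\psi\varphi\|_*\le\sup_{\mcal U}|\psi|\,\|\varphi\|_*$. For a tuple $\alpha=((x_i,y_i))_{i=1}^n$ of indices, let
\[
M_\alpha(z)=\E\prod_{i=1}^nX_{x_iy_i},\qquad A_n=\max_\alpha\|M_\alpha\|_*.
\]

\begin{lemma}\label{lem:hierarchy}
For every $n$ and $D$, we have $A_n\le C$.
\end{lemma}

\begin{proof}
We have $X=m(\Xi G-mG)$ and $\partial G_{uv}/\partial\Xi_{ax}=G_{ua}G_{xv}$. Gaussian integration by parts in the first factor of $M_\alpha$ gives
\begin{align*}
M_\alpha={}&m\sum_aS_{x_1a}\E\Big[X_{aa}G_{x_1y_1}\prod_{j\ne1}X_{x_jy_j}\Big]\\
&+m\sum_{i=2}^n\sum_aS_{x_1a}\E\Big[G_{ay_1}G_{x_ia}G_{x_1y_i}\prod_{j\ne1,i}X_{x_jy_j}\Big].
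\end{align*}
Substitute $G=m+X$. If $G_{ay_1}$ or $G_{x_ia}$ is replaced by its deterministic part, then the sum over $a$ collapses. This produces a factor of at most $\xi^{-1}$ and a product of at most $n$ entries of $X$. If every $G$ is replaced by $X$, then we get an average of products of $n+1$ entries.

To describe the remaining terms, let $\alpha[i,a]$ be the tuple obtained from $\alpha$ by replacing both $x_1$ and $y_i$ with $a$. Then
\begin{equation}\label{eq:SD}
M_\alpha=m^2\sum_{i:\,y_i=x_1}\sum_aS_{x_1a}M_{\alpha[i,a]}+e_\alpha,\qquad\|e_\alpha\|_*\le C\epsilon_n,
\end{equation}
where $\epsilon_n=A_{n+1}+\xi^{-1}\max_{j\le n}A_j$.

Fix $\alpha$ and $i$, and set $u(a)=M_{\alpha[i,a]}$. Applying \eqref{eq:SD} to $\alpha[i,a]$ gives
\[
u=m^2Su+e+e',
\]
where $\|e(a)\|_*\le C\epsilon_n$, and where $e'(a)$ collects the terms from the indices $j\ne i$ with $y_j=a$. So $e'$ is supported on fewer than $n$ points, and $\|e'(a)\|_*\le CA_n$. It follows that $\|(Se')(x)\|_*\le C\xi^{-1}A_n\le C\epsilon_n$ for every $x$.

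Since $Su=\Theta(Se+Se')$, Lemma \ref{lem:theta} yields $\|(Su)(x)\|_*\le C\epsilon_n$. Returning to \eqref{eq:SD}, we conclude that
\[
A_n\le C\Big(A_{n+1}+\xi^{-1}\max_{j\le n}A_j\Big),\qquad n\ge1.
\]

Take any $K\ge D/c_0$, and let $A=\max_{n\le K}A_n$, which is finite. We have $A_0\le1$. Choosing $\psi=0$ and using Lemma \ref{lem:local} with H\"older's inequality, we also have $A_K\le C\xi^{D-c_0K}\le C$. Downward induction on $n$ gives $A\le C(1+\xi^{-1}A)$. So $A\le C$ for $\xi$ large.
\end{proof}

We pass from resolvents to test functions in the usual way. Let $f(x)=\chi(x)e^{itx}$ with $|t|\le T$, and set $\tilde f(x+iy)=\sum_{j\le s}(iy)^jf^{(j)}(x)/j!$. On the strip $|y|\le\eta$, we have $|\tilde f|\le C$ and $|\bar\partial\tilde f|\le C|y|^sT^{s+1}$. Given $D$, take $s$ large. By \eqref{eq:scales}, the Cauchy--Pompeiu formula on this strip gives
\begin{equation}\label{eq:HS}
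f(\lambda)=\frac i{2\pi}\int\bigg(\frac{\tilde f(x+i\eta)}{x+i\eta-\lambda}-\frac{\tilde f(x-i\eta)}{x-i\eta-\lambda}\bigg)dx+O(\xi^{-D}),
\end{equation}
uniformly in $\lambda\in\R$.

\begin{lemma}\label{lem:low}
Let $\sigma$ be a probability measure, depending on $N$ and $b$, whose Cauchy transform $g$ satisfies $\|g\|_*\le C_D$ for every $D$. Then, for every $D$,
\[
|\sigma(\chi e^{itx})|\le C(1+|t|)^{-D},\qquad|t|\le T.
\]
\end{lemma}

\begin{proof}
Choose $\psi$ analytic and bounded by $C$ on $\mcal U$, with $|g-\psi|\le C\xi^{-2D}$ on $\mcal D$. Integrate \eqref{eq:HS} against $\sigma$. Replace $g(z)$ by $\psi(z)$ on the upper line and by $\overline{\psi(\bar z)}$ on the lower line. Then move both lines back to the real axis using Stokes' formula. For $s$ large, each step costs $O(\xi^{-2D})$, so
\[
\sigma(f)=-\frac1\pi\int\chi(x)e^{itx}\Im\psi(x)\,dx+O(\xi^{-2D}).
\]
By Cauchy's estimates, each derivative of $\chi\Im\psi$ is bounded by a constant. The integral is therefore $O((1+|t|)^{-D})$. Finally, $\xi^{-2}\le T^{-1}$.
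\end{proof}

\subsection{High frequencies}

The trace of $\Xi$ smooths the spectrum on the scale $(\xi N)^{-1/2}$, as exploited in \cite{FZ26}. For large $N$, we use instead the trace over the region explored up to time $t$. Related local shifts of the diagonal appear in \cite{DKM20}. We write $\one_\Lambda$ for the coordinate projection onto $\Lambda\subset\Z_N$.

\begin{lemma}\label{lem:shift}
Let $H=\Xi+P$, with $P$ deterministic and Hermitian, and let $u$ be a deterministic unit vector. For every $D$, every nonempty $\Lambda\subset\Z_N$, and $t>0$,
\[
\big|\E\langle u,e^{itH}\chi(H)u\rangle\big|\le C\bigg(\frac{\xi\#(\Lambda)}{t^2}\bigg)^D+\int_0^t\Big(\E\|\one_{\Lambda^c}e^{i\tau H}\chi(H)u\|^2\Big)^{1/2}d\tau,
\]
where $C$ depends only on $\chi$ and $D$.
\end{lemma}

\begin{proof}
Let $s$ be the average of the entries $\Xi_{xx}$ over $x\in\Lambda$. It is a centered Gaussian of variance $v=(\xi\#(\Lambda))^{-1}\le1$, independent of $H_0=H-s\one_\Lambda$. Since $H_0+s=H+s\one_{\Lambda^c}$, Duhamel's formula gives
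\[
\big\|(e^{it(H_0+s)}-e^{itH})\chi(H)u\big\|\le|s|\int_0^t\|\one_{\Lambda^c}e^{i\tau H}\chi(H)u\|\,d\tau.
\]
By the Cauchy--Schwarz inequality, this accounts for the second term.

It remains to bound $\E[e^{its}\varphi(s)]$, where $\varphi(s)=\langle u,e^{itH_0}\chi(H_0+s\one_\Lambda)u\rangle$. Write $\chi(x)=\int\widehat\chi(\omega)e^{i\omega x}\,d\omega$. Duhamel's formula gives $|\varphi^{(j)}|\le\int|\omega|^j|\widehat\chi(\omega)|\,d\omega$. The $j$th derivative of the density of $s$ has $L^1$ norm $O(v^{-j/2})$. Conditioning on $H_0$ and integrating by parts $2D$ times in $s$, we obtain the bound $C(vt^2)^{-D}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fourier}]
The Cauchy transform of $\mu_{N,b}$ is $m+\E X_{00}$. So Lemmas \ref{lem:hierarchy} and \ref{lem:low} cover $|t|\le T$. By complex conjugation, it remains to treat $t>T$. We apply Lemma \ref{lem:shift} with $P=0$ and $u=\delta_0$, distinguishing three cases.

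\emph{Case 1: $N\le N_1$.} Take $\Lambda=\Z_N$. The integral term vanishes, and $\xi N\le N^{2-\varepsilon}\le t^{2-\varepsilon/2}$.

\emph{Case 2: $N>N_1$ and $T<t\le\xi^{10}$.} Let $n=\lceil t/T\rceil$, $\Lambda_j=\{y:|y|\le jN_1\}$, and $\Lambda=\Lambda_{n+1}$. Then
\[
\frac{\xi\#(\Lambda)}{t^2}\le\frac{C\xi N_1}{T^2}\le C\xi^{-1/5}\le Ct^{-1/50}.
\]
Choose a cutoff $\chi_1$ of the same kind as $\chi$ that equals one on the support of $\chi$. For $0\le\tau\le t$,
\[
e^{i\tau\Xi}\chi(\Xi)=K^n\chi(\Xi),\qquad K=\chi_1(\Xi)e^{i\tau\Xi/n}.
\]
Since $\tau/n\le T$, formula \eqref{eq:HS} applies to the contractions $K$ and $\chi(\Xi)$. Together with \eqref{eq:decay}, it shows that either of them, say $A$, satisfies
\[
\E\sum_{y:\,|y-x|>N_1}|A_{yx}|^2\le C\xi^{-D}
\]
for every $x$ and $D$. Summing over $x\in\Lambda_j$ gives $\E\|\one_{\Lambda_{j+1}^c}A\one_{\Lambda_j}\|^2\le C\#(\Lambda_j)\xi^{-D}$. Moreover, for $\|v\|\le1$,
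\[
\|\one_{\Lambda_{j+1}^c}Av\|\le\|\one_{\Lambda_j^c}v\|+\|\one_{\Lambda_{j+1}^c}A\one_{\Lambda_j}\|.
\]
We iterate this $n+1$ times, starting from $\delta_0$. Since $n$, $\#(\Lambda)$, and $t$ are bounded by fixed powers of $\xi$, the integral term is smaller than every power of $\xi^{-1}$, and hence of $t^{-1}$.

\emph{Case 3: $N>N_1$ and $t>\xi^{10}$.} Here $\xi$ is arbitrary, and we may assume that $t$ is large. Let $n=\lceil t^{5/4}\rceil$ and $\Lambda=\{y:|y|\le nb\}$. Then $\xi\#(\Lambda)\le\xi^2n\le2t^{29/20}$.

Outside an event of probability $O(t^{-D})$, all entries of $\one_\Lambda\Xi\one_\Lambda$ have modulus at most $t^{1/10}$. This matrix then has norm at most $\xi t^{1/10}\le t^{1/5}$. The vectors $\Xi^j\delta_0$ with $j\le n$ are supported in $\Lambda$. So, for $|\tau|\le2t$, Taylor's theorem gives
\[
\|\one_{\Lambda^c}e^{i\tau\Xi}\delta_0\|\le\frac{|\tau|^n\|\Xi^n\delta_0\|}{n!}\le\Big(\frac{2et^{6/5}}n\Big)^n=O(t^{-D}).
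\]
Finally, $e^{i\tau\Xi}\chi(\Xi)=\int\widehat\chi(\omega)e^{i(\tau+\omega)\Xi}\,d\omega$, and the range $|\omega|>t$ contributes $O(t^{-D})$. As $D$ is arbitrary, the integral term is again smaller than every power of $t^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:density}]
Let $\widehat\nu_k(t)=\nu_k(\chi e^{itx})$ and
\[
\mcal R_p(t)=\mu_{N,b}(\chi e^{itx})-\sum_{k<p}\xi^{-2k}\widehat\nu_k(t).
\]
Since $\xi/N\le\xi^{-\varepsilon}$, Theorem \ref{thm:smooth} gives an exponent $r=r(p,\varepsilon)$ such that
\begin{equation}\label{eq:Rp}
|\mcal R_p(t)|\le C\xi^{-2p}(1+|t|)^r.
\end{equation}

We first show that each $\widehat\nu_k$ decays faster than every power of $|t|$. Suppose that this holds for all smaller indices, and take $N=\xi^2$. Proposition \ref{prop:fourier} and \eqref{eq:Rp} with $p=k+1$ give
\[
|\widehat\nu_k(t)|\le C_{D'}\xi^{2k}(1+|t|)^{-D'}+C\xi^{-2}(1+|t|)^r
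\]
for every $D'$ and every odd $\xi\ge3$. The left side does not depend on $\xi$. Choosing $\xi\asymp(1+|t|)^{r+D}$ and then $D'$ large, we get $|\widehat\nu_k(t)|\le C(1+|t|)^{-D}$. Since $\kappa$ and $\chi$ are arbitrary, $\nu_k$ has a smooth density on $(-2,2)$.

It follows that $|\mcal R_{p+1}(t)|\le C(1+|t|)^{-D}$ for every $D$. Take the geometric mean of \eqref{eq:Rp} for $\mcal R_{p+1}$ and this bound, with weights $\frac p{p+1}$ and $\frac1{p+1}$. We obtain $|\mcal R_{p+1}(t)|\le C\xi^{-2p}(1+|t|)^{-D}$ for every $D$. The same bound then holds for $\mcal R_p=\mcal R_{p+1}+\xi^{-2p}\widehat\nu_p$. Fourier inversion, with $\chi=1$ near $I$, completes the proof.
\end{proof}

\section{Finite-rank perturbations}

We use the Gaussian Poincar\'e inequality in the following form. If a real function of $\Xi$ is $L$-Lipschitz for the Hilbert--Schmidt norm, then its variance is at most $L^2/\xi$. Recall also that if $f$ is real and $L$-Lipschitz, then so is $\Xi\mapsto f(\Xi)$ in this norm.

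\subsection{The perturbed density}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
By Corollary \ref{cor:transition}, it suffices to study
\begin{equation}\label{eq:Delta}
\Delta_N(f)=\E[\Tr f(\Xi+P_N)-\Tr f(\Xi)]=\sum_{j=1}^{N_0}\theta_j^{(N)}\int_0^1\sigma_{j,s}(f')\,ds,
\end{equation}
where $\sigma_{j,s}(f)=\E\langle u_j,f(\Xi+sP_N)u_j\rangle$. Let $U$ be the matrix with columns $u_j$, let $\boldsymbol\theta$ be the diagonal matrix with entries $\theta_j^{(N)}$, and let $Y=U^*XU$. The resolvent identity gives
\begin{equation}\label{eq:compress}
U^*(z-\Xi-sP_N)^{-1}U=\big(1-s(m+Y)\boldsymbol\theta\big)^{-1}(m+Y).
\end{equation}

First fix $z$ in the upper half-plane. By gauge and translation invariance, $\E G$ is a scalar matrix, and the scalar tends to $m$ by Theorem \ref{thm:smooth}. The entries of $Y$ have variance $O(1/\xi)$. So $Y\to0$ in probability, which is a form of the isotropic law in \cite{Au23}.

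By \eqref{eq:compress}, $\sigma_{j,s}$ converges weakly to the compactly supported probability measure $\mu_{s\theta_j}$, where $\mu_\vartheta$ has Cauchy transform $m/(1-\vartheta m)$. Hence
\[
\Delta_N(f)\to\sum_j\int_0^{\theta_j}\mu_\vartheta(f')\,d\vartheta.
\]
For $f=(z-\cdot)^{-1}$, the $j$th integral equals $\frac d{dz}\log(1-\theta_jm)$. So it equals $\nu^{(\theta_j)}(f)$ for every $f$. This proves the first assertion.

Now assume that $b_N\le N^{1-\varepsilon}$. After decreasing $\varepsilon$, we are in the setting of Section \ref{sec:density}. By gauge invariance, $M_\alpha=0$ unless $(y_i)$ is a permutation of $(x_i)$. For unit vectors $v_i,w_i$, the Cauchy--Schwarz inequality bounds the sum of $\prod_i|v_i(x_i)w_i(y_i)|$ over such tuples by $n!$. Therefore, by Lemma \ref{lem:hierarchy},
\[
\Big\|\E\prod_{i=1}^n\langle v_i,Xw_i\rangle\Big\|_*\le n!\,A_n\le C.
\]
Apply the same reasoning with $X^*$ in half of the factors, and use Lemma \ref{lem:local}. This gives $\E\|Y\|^{2K}\le C\xi^{-2c_0K}$ on $\mcal D$ for every $K$.

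For real $a$, we have $|1-am|\ge|\Im m|/|m|$, which is bounded below on $\mcal U$. So the right side of \eqref{eq:compress} is analytic and bounded in $(z,Y)$ for $z\in\mcal U$ and $Y$ in a fixed ball around $0$. Expand it in $Y$ up to degree $2K-1$. The coefficients are bounded analytic functions on $\mcal U$.

For $z\in\mcal D$, the remainder is $O(\eta^{-1}\|Y\|^{2K})$. For small $Y$, this is Taylor's theorem. Otherwise, it holds because the left side of \eqref{eq:compress} has norm at most $\eta^{-1}$. Taking $K$ large, we conclude that the Cauchy transform of $\sigma_{j,s}$ has bounded seminorm $\|\cdot\|_*$ for every $D$, uniformly in $s$.

Lemma \ref{lem:low} now gives $|\sigma_{j,s}(\chi e^{itx})|\le C(1+|t|)^{-D}$ for $|t|\le T$. For $|t|>T$, the same bound follows from Lemma \ref{lem:shift} with $\Lambda=\Z_N$. Indeed, if $N\le N_1$, this is Case 1 above. If $N>N_1$, then $c>0$ gives $\xi N\le C\xi^3=CT^{60/31}$.

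By \eqref{eq:Delta}, each derivative of the density of $\Delta_N$ is therefore bounded on compact subsets of $(-2,2)$, uniformly in $N$. The first assertion and the Arzel\`a--Ascoli theorem complete the proof.
\end{proof}

\subsection{Fluctuations of the outlier}

Let $u=N^{-1/2}(1,\ldots,1)$, so that $\frac1NJ_N=uu^*$.

\begin{lemma}\label{lem:clt}
Suppose that $b_N\to\infty$. Let $f_N$ be real functions that are bounded in every $C^r$ and converge uniformly to $f$. Then
\[
\sqrt N\big(\langle u,f_N(\Xi)u\rangle-\mu_{N,b_N}(f_N)\big)\overset d\to\mcal N(0,v),\qquad v=\msc(f^2)-\msc(f)^2.
\]
\end{lemma}

\begin{proof}
Let $A=f_N(\Xi)$, and let $(\omega_x)$ be independent uniform phases, independent of $\Xi$. By gauge invariance, the left side has the same law as
\[
\frac{\Tr A-\E\Tr A}{\sqrt N}+Z,\qquad Z=\frac1{\sqrt N}\sum_{x\ne y}A_{xy}\bar\omega_x\omega_y.
\]
The Poincar\'e inequality shows that the first term and each $A_{xx}$ have variance $O(1/\xi)$. The same is true of $\frac1N\Tr A^2$. With Theorem \ref{thm:smooth}, this gives
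\[
v_N=\frac1N\sum_{x\ne y}|A_{xy}|^2=\frac1N\Tr A^2-\frac1N\sum_xA_{xx}^2\to v
\]
in probability.

Condition on $\Xi$, and follow Lindeberg's method, replacing the $\omega_x$ one at a time by standard complex Gaussians. These have the same first and second moments. The form $Z$ depends on $\omega_x$ only through $2N^{-1/2}\Re(\bar\omega_xL_x)$, where $L_x=\sum_{y\ne x}A_{xy}\omega_y$. At every stage,
\[
\E|L_x|^4\le2\Big(\sum_y|A_{xy}|^2\Big)^2\le2\|A\|^4.
\]
So each replacement changes $\E e^{itZ}$ by $O(N^{-3/2})$.

Let $a_j$ be the eigenvalues of the off-diagonal part of $A$. They are bounded, with $\sum a_j=0$ and $\sum a_j^2=Nv_N$. Once all of the variables are Gaussian, $Z$ has the law of $N^{-1/2}\sum_ja_j(\mathsf e_j-1)$, with independent standard exponentials $\mathsf e_j$. Hence $\E[e^{itZ}\mid\Xi]=e^{-t^2v_N/2}+O(N^{-1/2})$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:outlier}]
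Let $z_\theta=\theta+\frac1\theta$, so that $m(z_\theta)=\frac1\theta$ and $m'(z_\theta)=-\frac1{\theta^2-1}$. Fix $a\in\R$, and set $z_N=z_\theta+a\sqrt{(1-\theta^{-2})/N}$. Choose $\delta>0$ with $2+3\delta<z_\theta$. Let $0\le\chi\le1$ be smooth, equal to one on $[-2-\delta,2+\delta]$, and supported in $[-2-2\delta,2+2\delta]$. For large $N$, define $f_N(x)=\chi(x)/(z_N-x)$.

The matrix $z_N-\Xi-\theta uu^*$ is positive definite if and only if $\lambda_1(\Xi)<z_N$ and $\langle u,(z_N-\Xi)^{-1}u\rangle<\frac1\theta$. Since $f_N(x)\le(z_N-x)^{-1}$ for $x<z_N$, we have
\begin{equation}\label{eq:events}
\{F_N<a\}\subset\big\{\langle u,f_N(\Xi)u\rangle<\tfrac1\theta\big\}.
\end{equation}
The two events coincide on $\{\|\Xi\|\le2+\delta\}$. If $c>0$, then the latter has probability tending to one, by \eqref{eq:tail}.

Lemma \ref{lem:clt} applies with
\[
v=-m'(z_\theta)-m(z_\theta)^2=\frac1{\theta^2(\theta^2-1)}.
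\]
For the mean, Theorem \ref{thm:smooth} with $p=2$ and $D=1$, together with \eqref{eq:G1}, gives
\[
\mu_{N,b_N}(f_N)=m(z_N)+\frac1{\xi^2}\bigg(\frac{\Phi'(\theta^{-2})}{\theta(\theta^2-1)}+o(1)\bigg)+O\Big(\frac1{\xi N}\Big).
\]
Expanding $m(z_N)$ around $z_\theta$, we find that
\[
\sqrt{\frac Nv}\Big(\mu_{N,b_N}(f_N)-\frac1\theta\Big)=-a+\frac{\sqrt N}{\xi^2}\bigg(\frac{\Phi'(\theta^{-2})}{\sqrt{\theta^2-1}}+o(1)\bigg)+o(1).
\]
If $c>0$, then $\sqrt N/\xi^2\to\frac1{4c^2}$, and \eqref{eq:events} gives the stated normal limit.

By \eqref{eq:Phi}, the Taylor coefficients of $\Phi$ are nonnegative and not all zero, so $\Phi'(\theta^{-2})>0$. If $c=0$, then the last display therefore tends to $+\infty$. The inclusion \eqref{eq:events} then shows that $\mathbb P(F_N<a)\to0$ for every $a$.
\end{proof}

\end{document}
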